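\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\one}{{\bf 1}}
\begin{document}
\title{\bf Spectroscopy of the quantum black hole for arbitrary matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the line emission of a black hole with quantized area without assuming
that the matrix elements are uniform, or that all states of a level decay
alike. If the levels are exactly degenerate, the probability of a specified
series of quanta, averaged over the initial level, is at most $e^{-\Delta S}$,
where $\Delta S$ is the entropy the hole loses. With the levels and lines of
Bekenstein and Mukhanov this is an equality for all matrix elements that let the
hole evaporate. We extend the bound to split levels, with a leading coefficient
within about five percent of the best possible, and deduce a minimum splitting
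from the line intensities. For the area quantum $8\pi\hbar$, radiation with the
semiclassical multipole content requires a splitting of more than a hundred
natural widths. For degenerate levels and Gaussian matrix elements of any
strengths we solve the cascade of a large hole exactly. Strong lines saturate,
the quanta are bunched, and in the original setting the Poisson distribution is
replaced by a sum of two Bessel functions.
\end{abstract}
\maketitle

In the semiclassical account of black hole radiance \cite{Hawk} the geometry is
an inexhaustible source. Each outgoing partial wave is filled at a rate fixed by
the temperature and by the transparency of the surrounding barrier. The rate
does not depend on how many other waves are available, or on how long the hole
has gone without emitting, and the luminosity is found by adding independent
contributions \cite{Page}.

A hole with finitely many quantum states cannot be quite so accommodating. Every
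quantum leaves it with fewer states than it had before, and the radiation has to
carry off the difference. If the radiation is confined to sharp lines it has
little room in which to do so. In this letter we ask what limits this places on
the intensities and statistics of the lines, and how sharp the levels can be.

The proposal that horizon area comes in equal units goes back to Bekenstein and
to Mukhanov \cite{Bek,Mukh}. With $G=c=1$, the area and degeneracy of level $n$
are
\begin{equation}
A=4\hbar\, n\ln k,\qquad g(n)=k^{n-1}. \label{area}
\end{equation}
Arguments have been given for $k=2$ \cite{Mukh,BM}, for $k=3$ \cite{Hod98}, and
for $k=e^{2\pi}$, that is, an area quantum $8\pi\hbar$ \cite{Bek,Magg}. (In the
last case $g(n)$ must be rounded, an exponentially small change which we
ignore.) A nonrotating hole of mass $M$ and temperature $T=\hbar/8\pi M$ then
radiates at the frequencies $m\varpi$, where $m=1,2,\dots$ and
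$\hbar\varpi=T\ln k$. Bekenstein and Mukhanov \cite{BM} took $k=2$, disregarded
the species of the quanta, and assumed uniform matrix elements and a decay
without memory. They found that jumps of $m_1,\dots,m_j$ steps occur during a
time $\Delta t$ with probability
\begin{equation}
2^{-(m_1+\cdots+m_j)}\,{(\Gamma\Delta t)^j\over j!}\,e^{-\Gamma\Delta t},
\label{BM}
\end{equation}
where the decay rate $\Gamma$ also sets the width of the lines.

Later work has refined this picture considerably. Hod \cite{Hod00} put in the
greybody factors, and found that the entropy of the resulting line probabilities
can fall short of the entropy lost by the hole. Bekenstein \cite{Bek15}
recovered the semiclassical statistics of a single mode from a Markov chain of
jumps. Widths have been computed from the semiclassical emission rate, for
rotating holes as well \cite{Widths,Agullo}, and they enter the predictions for
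gravitational wave echoes \cite{Agullo,Echo}. Zhang and Liu \cite{ZL} have
recently shown that semiclassical shear correlations at the horizon require a
finite departure from an equally spaced boost spectrum. The treatments of the
emission just cited all assign one set of jump probabilities to a whole level.
We shall drop that assumption and follow the state of the hole inside each
level.

By a {\it channel\/} $c$ we mean a line, of order $m_c$, together with a species
and a partial wave, polarization included. Emission into $c$ reduces the
degeneracy by the factor
\begin{equation}
\lambda_c=k^{-m_c}=e^{-\hbar\omega_c/T},\qquad \omega_c=m_c\varpi .
\end{equation}
The amplitudes for this emission from level $n$ form a matrix $L_c$ with
$g(n-m_c)$ rows and $g(n)$ columns, and $K=\sum_cL_c^\dagger L_c$ is the decay
matrix of the level. We also allow a Hamiltonian $\hbar H$ within each level. It
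stands for whatever lifts the degeneracy, radiative shifts included, and we
suppose that the eigenvalues of $H$ lie in $[-W/2,W/2]$. All these matrices may
vary arbitrarily from level to level; it will be clear from the context on which
level each acts.

Our one dynamical assumption is the usual weak coupling theory of line emission
into vacuum \cite{Jumps}, which is appropriate when $K$ and $H$ are small
compared with $\varpi$. Between jumps the state evolves by
$U(t)=\exp[-(iH+K/2)t]$. The probability density that the first $j$ quanta come
out in channels $c_1,\dots,c_j$, after successive waits $t_1,\dots,t_j$, is
\begin{equation}
\Tr\,\Omega\rho\,\Omega^\dagger,\qquad
\Omega=L_{c_j}U(t_j)\cdots L_{c_1}U(t_1). \label{jumps}
\end{equation}
Here $\rho$ is the initial state, in level $N$. Until further notice we take
$\rho=\one/g(N)$, which describes a hole of which only the area is known. The
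upper bounds on probabilities below hold for any other $\rho$ after
multiplication by $g(N)\|\rho\|$.

It is convenient to weight each history by $e^{-ut}$, where
$t=t_1+\cdots+t_j$ and $u>0$. Integration over the waits then gives
\begin{equation}
P_u(c_1,\dots,c_j)=\Tr\,\Phi_{c_j}\cdots\Phi_{c_1}(\rho),\qquad
\Phi_c(X)=\int_0^\infty\! dt\,e^{-ut}L_cU(t)XU(t)^\dagger L_c^\dagger .
\label{Phi}
\end{equation}
As $u\to0$, $P_u$ increases to the probability $P$ that the emission begins with
the given series. Now the maps $\Phi_c$ preserve operator inequalities. If we
can show that $\Phi_c(\one)\le C\one$ on every level, with a single number $C$,
then $j$ applications give
\begin{equation}
P_u(c_1,\dots,c_j)\le C^j\,{g(N-m_{c_1}-\cdots-m_{c_j})\over g(N)}
\equiv C^je^{-\Delta S}. \label{iterate}
\end{equation}
Thus the whole cascade is controlled by a property of one jump.

Take first the case of exact degeneracy, $W=0$. Then
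$\Phi_c(\one)=L_c(K+u)^{-1}L_c^\dagger$. This matrix has the same nonzero
eigenvalues as $(K+u)^{-1/2}L_c^\dagger L_c(K+u)^{-1/2}$, and these do not
exceed unity because $L_c^\dagger L_c\le K$. Hence $C=1$ will do, and for all
matrix elements
\begin{equation}
P(c_1,\dots,c_j)\le e^{-\Delta S}. \label{degenerate}
\end{equation}
No increase in the strength of a transition can push its probability past the
Boltzmann factor. For a single jump this is the counting of dimensions familiar
from dark states in atoms and trapped resonances in nuclei \cite{Dark}.

Apply Eq.~(\ref{degenerate}) to the setting of Ref.~\cite{BM}, with $k=2$, one
channel for each line, and a single state $n=0$ with no hole. There are
$2^{N-1}$ ways of descending from $N$ to $0$, and each has probability at most
$1/g(N)=2^{1-N}$. If no level $n\ge1$ contains a stable state, so that every $K$
is invertible, these probabilities add up to one. Each must then equal its
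bound. Summing over the $2^{n-1}$ continuations from an intermediate level $n$
we get
\begin{equation}
P(m_1,\dots,m_j)=2^{-(m_1+\cdots+m_j)},\qquad m_1+\cdots+m_j<N .
\label{equality}
\end{equation}
The first factor of Eq.~(\ref{BM}), read as the law of the first $j$ quanta,
therefore needs no uniformity of the matrix elements at all. The equal
likelihood of all decay paths, which Danielsson and Schiffer \cite{DS} adopted
as a hypothesis, is also proved. For $k>2$ and one channel per line, the same
count shows that the hole evaporates completely with probability at most
$(2/k)^{N-1}$.

How much of this survives when the levels are split? The Hamiltonian can now
feed slowly decaying states into rapidly decaying ones, but it needs time to do
so. Introduce
\begin{equation}
G(\nu)=\left[\nu-H+\tfrac{i}{2}(u+K)\right]^{-1}.
\end{equation}
Since $iG(\nu)=\int_0^\infty dt\,e^{i\nu t-ut/2}U(t)$, Plancherel's formula
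gives
\begin{equation}
\Phi_c(\one)=\int_{-\infty}^\infty{d\nu\over2\pi}\,L_cGG^\dagger L_c^\dagger .
\label{plancherel}
\end{equation}
For $u\to0$ the integrand is a block of the time delay matrix of resonance
scattering \cite{Smith}. We need two estimates of it, neither of which may
depend on the size of $K$ or on the dimension of the level.

Let $d$ be the distance of $\nu$ from the interval $[-W/2,W/2]$. For a unit
vector $\psi$ put $\phi=G\psi$, $a=\langle\phi|\phi\rangle$ and
$\ell=\langle\phi|K|\phi\rangle$, so that $\|L_c\phi\|^2\le\ell$. We have
$\langle\phi|\psi\rangle=\langle\phi|\nu-H|\phi\rangle+i(ua+\ell)/2$, and the
Schwarz inequality yields
\begin{equation}
a\ge d^2a^2+\tfrac14(ua+\ell)^2 . \label{schwarz}
\end{equation}
The right side is at least $ua\ell$. It is also at least $(d+u/2)a\ell$, because
$d^2a^2+\ell^2/4\ge da\ell$. This gives the first estimate,
\begin{equation}
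\|L_cG\|^2\le\min\left\{{1\over u},\,{1\over d+u/2}\right\}. \label{near}
\end{equation}

This is not integrable at large $d$, and there we compare with the unsplit
level. Let $G_0$ be $G$ with $H$ omitted, so that $G=G_0(\one+HG)$.
Equation~(\ref{schwarz}) implies $\|G\|\le1/d$. Choose any $y>0$. Wherever
$d\ge W/2y$ we have $\|HG\|\le y$, and therefore
\begin{equation}
L_cGG^\dagger L_c^\dagger\le(1+y)^2L_cG_0G_0^\dagger L_c^\dagger . \label{far}
\end{equation}
The integral of $L_cG_0G_0^\dagger L_c^\dagger/2\pi$ over all $\nu$ is
$L_c(K+u)^{-1}L_c^\dagger$, which we already know to be at most $\one$.

Now divide the integral (\ref{plancherel}) into the regions $d=0$,
$0<d<W/2y$ and $d\ge W/2y$. Use the two bounds (\ref{near}) in the first two,
and Eq.~(\ref{far}) in the third. With $w=W/2\pi u$, the three contributions
show that $\Phi_c(\one)\le C(w)\one$, where
\begin{equation}
C(w)=\inf_{y>0}\left[w+{1\over\pi}\ln\left(1+{2\pi w\over y}\right)
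+(1+y)^2\right]. \label{C}
\end{equation}
This function increases from $C(0)=1$, and $C(w)=w+O(\ln w)$ for large $w$. Thus
we have shown that, whatever the matrix elements and the internal Hamiltonians,
\begin{equation}
P_u(c_1,\dots,c_j)\le\left[C(W/2\pi u)\right]^j e^{-\Delta S}. \label{main}
\end{equation}
This is our principal result. The probability that the series is completed
within a time $\Delta t$ is at most $e^{u\Delta t}P_u$. With $u=j/\Delta t$ it
is therefore at most $[e\,C(W\Delta t/2\pi j)]^je^{-\Delta S}$. When
$W\Delta t\gg j\gg1$ the first factor is, to exponential accuracy, the number of
ways of placing $j$ quanta in $W\Delta t/2\pi$ cells of time.

Could a more careful argument give much less than $w$ in Eq.~(\ref{C})? Consider
a single channel with $m=1$, and write level $n$ as the tensor product of a
$k$--dimensional space with level $n-1$. Take $H=h\otimes\one$ and
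$L=\sqrt W\,\langle\eta|\otimes\one$. Here $h$ is diagonal with entries
$(W/2)\cos[(p-\frac12)\pi/k]$, $p=1,\dots,k$, and all components of $\eta$ equal
$k^{-1/2}$. Put $z=\nu+iu/2$ and $\xi=W\langle\eta|(z-h)^{-1}|\eta\rangle$. Then
$\langle\eta|G=(1+i\xi/2)^{-1}\langle\eta|(z-h)^{-1}$, and
Eq.~(\ref{plancherel}) gives $\Phi(\one)=C_*\one$ with
\begin{equation}
C_*={1\over u}\int{d\nu\over2\pi}\,{-2\,{\rm Im}\,\xi\over|1+i\xi/2|^2}.
\end{equation}
So Eq.~(\ref{iterate}) holds as an equality with $C=C_*$. As $k\to\infty$,
$\xi\to W(z^2-W^2/4)^{-1/2}$. If then $u\to0$, this tends to
$-2i/\cos\vartheta$ at $\nu=(W/2)\sin\vartheta$. The integrand is positive, so
in this limit $C_*/w$ is at least
\begin{equation}
\int_0^{\pi/2}{4\cos^2\vartheta\,d\vartheta\over(1+\cos\vartheta)^2}
=2\pi-{16\over3}=0.949\dots
\end{equation}
A bound valid for every $k$ can thus lower our leading coefficient by about five
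percent at most. At $w=0$ nothing can be gained, in view of
Eq.~(\ref{equality}).

Let us now turn Eq.~(\ref{main}) into a statement about intensities. From here
on we deal with a large hole, cut off the orders at some $m_{\rm max}$, and
follow $j<N/m_{\rm max}$ jumps, so that
$e^{-\Delta S}=\lambda_{c_1}\cdots\lambda_{c_j}$. Suppose these jumps take a
finite mean time, and let $R=j/\langle t\rangle$ be the rate of emission. Let
$b_c$ be the mean fraction of the $j$ quanta that go into channel $c$. Multiply
Eq.~(\ref{main}) by $\prod_ib_{c_i}/\lambda_{c_i}$ and sum over all series.
Since $\sum_cb_c=1$,
\begin{equation}
\Big\langle\exp\Big[-ut+\sum_{i=1}^j\ln(b_{c_i}/\lambda_{c_i})\Big]\Big\rangle
\le\left[C(W/2\pi u)\right]^j .
\end{equation}
We apply $\langle e^x\rangle\ge e^{\langle x\rangle}$, as one does in passing
from a fluctuation relation to the second law \cite{Jarz}, and find for every
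$u>0$
\begin{equation}
D\equiv\sum_cb_c\ln{b_c\over\lambda_c}\le{u\over R}+\ln C(W/2\pi u).
\label{deficit}
\end{equation}
The quantity $D$ is the entropy lost by the hole per quantum, less the Shannon
entropy of the channel labels. Like $R$, it can be read off the radiation. If
$W=0$ we may let $u\to0$ and conclude that $D\le0$. In general the choice $u=R$
gives
\begin{equation}
C(W/2\pi R)\ge e^{D-1}. \label{width}
\end{equation}
The splitting, in units of the natural width $R$, must grow exponentially with
the deficit $D$.

The condition $D\le0$ is the one which Hod \cite{Hod00} imposed in the name of
the generalized second law. With $b_c$ proportional to $\lambda_c$ times the
greybody factor, he found that it fails for $k\ge4$ if there are three massless
neutrinos, and even for $k=2$ if there is at most one. Equation~(\ref{deficit})
shows what such a failure means. No choice of matrix elements will make exactly
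degenerate levels radiate in those proportions. If the hole does so radiate, its
levels are split, and the times of emission are then available to carry the
missing entropy.

To see how large the splitting must be, let $\sigma$ be the Shannon entropy of
the distribution over species and partial waves alone, and let $p_m$ be the
fraction of quanta in line $m$. Entropy is subadditive, and
$\sum_{m\ge1}k^{-m}=1/(k-1)$. It follows that
\begin{equation}
D\ge\sum_mp_m\ln(p_mk^m)-\sigma\ge\ln(k-1)-\sigma . \label{sigma}
\end{equation}
In particular, a hole with unsplit levels must use at least $k-1$ partial waves.
Consider a hole too cold to emit massive particles. According to Page
\cite{Page}, about $92\%$ of its semiclassical quanta are dipole photons (6
waves), $1\%$ are quadrupole photons (10 waves) and $7\%$ are quadrupole
gravitons (10 waves). These figures give $\sigma<2.2$. For the area quantum
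$8\pi\hbar$, any radiation with $\sigma<2.2$ has $D>4$, so that
Eq.~(\ref{width}) requires $C>e^3>20$. But $y=1/8$ in Eq.~(\ref{C}) shows that
$C(16)<19.5$. Hence
\begin{equation}
W>32\pi R>100\,R , \label{hundred}
\end{equation}
however the quanta may be shared among the lines.

We next inquire into the second factor of Eq.~(\ref{BM}), the Poisson
distribution, and for this we return to $W=0$. The survival probability of the
initial level is $\Tr e^{-Kt}/g(N)$. This is a single exponential only if $K$ is
a multiple of the identity, a condition on the phases of the matrix elements as
well as on their sizes. What happens if the phases are not specially arranged?
Let the entries of $L_c$ on level $n$ be complex Gaussian variables of mean zero
and variance $s_c/g(n)$, all independent, within a level and between levels. The
golden rule rate, averaged over the level, is then $\gamma_c=s_c\lambda_c$. We
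take the strengths $s_c>0$ to be the same on the levels concerned, but otherwise
arbitrary, with $\Gamma=\sum_c\gamma_c$ finite. Uniformity means that $s_c$ does
not depend on $c$.

Consider one level, of dimension $g$, and define
\begin{equation}
\hat\theta={1\over g}\Tr{1\over K+u},\qquad
\hat f_c={1\over g}\Tr\,L_c^\dagger L_c{1\over K+u},\qquad
u\hat\theta+\sum_c\hat f_c=1 . \label{traces}
\end{equation}
We evaluate these by the standard resolvent method for covariance matrices
\cite{MP}. The matrix $K$ is a sum of terms $|v\rangle\langle v|$, one for each
row of each $L_c$, and $\lambda_cg$ of them belong to channel $c$. If $K'$ is
$K$ with one such term removed, then
\begin{equation}
\langle v|(K+u)^{-1}|v\rangle={q\over1+q},\qquad
q=\langle v|(K'+u)^{-1}|v\rangle .
\end{equation}
The vector $v$ is independent of $K'$. For fixed $K'$, therefore, $q$ has mean
$(s_c/g)\Tr(K'+u)^{-1}$ and variance at most $s_c^2/gu^2$. Restoring the term of
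rank one changes this trace by at most $1/u$. Denoting the average over matrix
elements by ${\rm E}$, we have ${\rm E}|q-s_c\hat\theta|\le2s_c/u\sqrt g$. The
slope of $q/(1+q)$ is at most one, so summation over the rows gives
\begin{equation}
{\rm E}\left|\hat f_c-{\gamma_c\hat\theta\over1+s_c\hat\theta}\right|
\le{2\gamma_c\over u\sqrt g}. \label{rows}
\end{equation}
Accordingly, let $\theta(u)$ be the positive root of
\begin{equation}
u\theta+\sum_cf_c=1,\qquad f_c(u)\equiv{\gamma_c\theta\over1+s_c\theta}.
\label{theta}
\end{equation}
Every term on the left of the first equation increases with $\theta$, so the
root is unique. For the same reason, when $\theta$ is replaced by $\hat\theta$
no term changes by more than the whole sum does. By Eqs.~(\ref{traces}) and
(\ref{rows}) the mean absolute change of the sum is at most $2\Gamma/u\sqrt g$.
Hence ${\rm E}|\hat f_c-f_c|\le4\Gamma/u\sqrt g$.

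Now go back to Eq.~(\ref{Phi}), and allow a separate $u_i$ for each wait. We may
also allow any initial state, pure or mixed, that is chosen independently of the
matrix elements. The $i$th map multiplies the trace by $\Tr\rho'F$, where
$\rho'$ is the normalized result of the earlier maps and
$F=\int_0^\infty dt\,e^{-u_it}\,U^\dagger L_{c_i}^\dagger L_{c_i}U$. We have
$0\le F\le\one$ and $\Tr F/g=\hat f_{c_i}$. Because the hole never returns to a
level, $\rho'$ is independent of $F$. Moreover the distribution of $F$ is
unchanged by $F\to V^\dagger FV$ with $V$ unitary. For $V$ uniformly distributed
and $\rho'$ pure, $\Tr\rho'V^\dagger FV$ has mean $\hat f_{c_i}$ and variance
$(\Tr F^2/g-\hat f_{c_i}^{\,2})/(g+1)\le1/g$. By convexity this bound holds for
mixed $\rho'$ too. All the factors lie between zero and one, so their errors at
worst add:
\begin{equation}
{\rm E}\Big|P_{u_1\dots u_j}(c_1,\dots,c_j)-\prod_{i=1}^jf_{c_i}(u_i)\Big|
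\le\sum_{i=1}^j{1+4\Gamma/u_i\over\sqrt{g(N-jm_{\rm max})}} . \label{product}
\end{equation}

The error is exponentially small in the entropy of the hole. Since the absolute
value stands inside the average, the product formula describes a typical
individual hole. As $N\to\infty$, successive pairs of channel and wait become
independent and identically distributed, with Laplace transform $f_c(u)$. The
probability of no jump has the transform $(1-\sum_cf_c)/u=\theta$. Thus the
probability that exactly the series $c_1,\dots,c_j$ is emitted during $\Delta t$
is determined by
\begin{equation}
\int_0^\infty d(\Delta t)\,e^{-u\Delta t}\,P_{\Delta t}(c_1,\dots,c_j)
=\theta(u)\prod_{i=1}^j{\gamma_{c_i}\theta(u)\over1+s_{c_i}\theta(u)} .
\label{general}
\end{equation}
In what follows, limits of long times are taken after $N\to\infty$. If every
$s_c$ is negligible beside $\Gamma$, then $\theta=1/(u+\Gamma)$ and we recover a
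Poisson process with the golden rule rates. That is the limit of many weak
channels.

The setting of Ref.~\cite{BM} is far from this limit. With $k=2$, one channel
per line, uniform strengths and $m_{\rm max}\to\infty$, we have $s_c=\Gamma$.
Equation~(\ref{theta}) becomes $u\theta(1+\Gamma\theta)=1$, whence
\begin{equation}
f_m=2^{-m}f,\qquad f={u+2\Gamma-\sqrt{u^2+4\Gamma u}\over2\Gamma},\qquad
\theta={1+f\over\sqrt{u^2+4\Gamma u}} .
\end{equation}
Now $f^j/\sqrt{u^2+4\Gamma u}$ is the transform of
$e^{-2\Gamma t}I_j(2\Gamma t)$, with $I_j$ the modified Bessel function. In
place of Eq.~(\ref{BM}) we therefore obtain
\begin{equation}
P_{\Delta t}(m_1,\dots,m_j)=2^{-(m_1+\cdots+m_j)}\,e^{-2\Gamma\Delta t}
\left[I_j(2\Gamma\Delta t)+I_{j+1}(2\Gamma\Delta t)\right]. \label{bessel}
\end{equation}
This is normalized, because $I_0(x)+2\sum_{j\ge1}I_j(x)=e^x$, and it agrees with
Eq.~(\ref{BM}) to leading order in $\Gamma\Delta t$. At long times the two are
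quite different. The transform of $\langle j\rangle$ is $\Gamma\theta/u$, so
that $\langle j\rangle\simeq2\sqrt{\Gamma\Delta t/\pi}$. The hole is held up in
nearly stable states and never settles to a steady luminosity. Nonexponential
decay of a similar origin is known for chaotic systems with few open channels
\cite{DHM}.

A real hole has many partial waves, and $\sum_c\lambda_c>1$. In that case
Eq.~(\ref{theta}) has a finite root $\tau=\theta(0)$, which is the mean wait
between quanta. The branching ratios are $b_c=f_c(0)$, and by the renewal
theorem \cite{Cox} the steady rate of emission into channel $c$ is
$r_c=b_c/\tau$. In other words
\begin{equation}
{1\over r_c}={1\over\gamma_c}+\tau\,e^{\hbar\omega_c/T},\qquad
\sum_cr_c={1\over\tau}. \label{intensity}
\end{equation}
The intensity of a line is the sum of $\hbar\omega_cr_c$ over its channels. Weak
channels radiate at their golden rule rates. Strong ones saturate at
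$e^{-\hbar\omega_c/T}/\tau$, so that their relative intensities are thermal and
retain no trace of their matrix elements.

The fluctuations are fixed by the same data. Differentiating Eq.~(\ref{theta})
at $u=0$, and using $1/(1+s_c\tau)=1-b_c/\lambda_c$, we find
$\theta'(0)=-\tau^2/(1-\chi)$ with $\chi=\sum_cb_c^2/\lambda_c<1$. The mean
square wait is $-2\theta'(0)$. Over long times the ratio of variance to mean in
a renewal count equals the relative variance of the wait \cite{Cox}, so that
\begin{equation}
{\langle j^2\rangle-\langle j\rangle^2\over\langle j\rangle}\longrightarrow
{1+\chi\over1-\chi}>1 . \label{fano}
\end{equation}
The quanta are always bunched, by an amount which can be predicted from the
branching ratios with no adjustable parameter.

We close with some orders of magnitude. Suppose each $\gamma_c$ is adjusted to
carry the semiclassical flux of a frequency interval $\varpi$. Then
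$s_c\approx\varpi/2\pi$ for a wave that passes freely over the barrier. For
$k=2$ this is $4.4\times10^{-3}/M$, whereas Page's total rate for photons and
gravitons is about $1.6\times10^{-4}/M$. Since $\tau\ge1/\Gamma$,
Eq.~(\ref{intensity}) dims such a wave by a factor of more than twenty. This
figure is only an estimate, because $s_c/\varpi$ is not very small and
Eq.~(\ref{jumps}) will have corrections. It does indicate that saturation is a
large effect for unsplit levels.

If instead the hole keeps the semiclassical multipole content and rate, then for
the area quantum $8\pi\hbar$ Eq.~(\ref{hundred}) gives $W>0.06\,\varpi$. The
lifetime alone, which is what determines the widths in
Refs.~\cite{Widths,Agullo}, would give about $6\times10^{-4}\,\varpi$ for the
same particles. Our bound concerns the full spread of a level; we have not
calculated the profile of a line, and the bound still leaves room for the lines
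to be resolved. But a search for area quantization, whether in the radiance of
primordial holes or in gravitational waves, should not treat the sharpness of
the levels and the intensities of the lines as independent assumptions. They are
tied together by Eq.~(\ref{deficit}), however massive the hole.

\begin{thebibliography}{99}

\bibitem{Hawk} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).

\bibitem{Page} D. N. Page, Phys. Rev. D {\bf 13}, 198 (1976).

\bibitem{Bek} J. D. Bekenstein, Lett. Nuovo Cimento {\bf 11}, 467 (1974).

\bibitem{Mukh} V. F. Mukhanov, JETP Lett. {\bf 44}, 63 (1986).

\bibitem{BM} J. D. Bekenstein and V. F. Mukhanov, Phys. Lett. B {\bf 360}, 7
(1995), arXiv:gr-qc/9505012.

\bibitem{Hod98} S. Hod, Phys. Rev. Lett. {\bf 81}, 4293 (1998).

\bibitem{Magg} M. Maggiore, Phys. Rev. Lett. {\bf 100}, 141301 (2008).

\bibitem{Hod00} S. Hod, ``Black-hole radiation, the fundamental area unit, and
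the spectrum of particle species,'' arXiv:gr-qc/0007013.

\bibitem{Bek15} J. D. Bekenstein, Phys. Rev. D {\bf 91}, 124052 (2015),
arXiv:1505.03253.

\bibitem{Widths} S. Hod, Phys. Lett. B {\bf 749}, 115 (2015); A. Coates, S. H.
V\"olkel and K. D. Kokkotas, Phys. Rev. Lett. {\bf 123}, 171104 (2019).

\bibitem{Agullo} I. Agullo, V. Cardoso, A. del Rio, M. Maggiore and J. Pullin,
Phys. Rev. Lett. {\bf 126}, 041302 (2021).

\bibitem{Echo} V. Cardoso, V. F. Foit and M. Kleban, JCAP {\bf 08}, 006 (2019).
For objections see A. Coates, S. H. V\"olkel and K. D. Kokkotas,
arXiv:2201.03245.

\bibitem{ZL} H.-M. Zhang and L.-H. Liu, ``Probing black hole area quantization
with horizon shear correlations and Krylov dynamics,'' arXiv:2612.07567.

\bibitem{Jumps} E. B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974); M. D.
Srinivas and E. B. Davies, Opt. Acta {\bf 28}, 981 (1981); M. B. Plenio and
P. L. Knight, Rev. Mod. Phys. {\bf 70}, 101 (1998).

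\bibitem{Dark} J. R. Morris and B. W. Shore, Phys. Rev. A {\bf 27}, 906 (1983);
V. V. Sokolov and V. G. Zelevinsky, Nucl. Phys. A {\bf 504}, 562 (1989).

\bibitem{DS} U. H. Danielsson and M. Schiffer, Phys. Rev. D {\bf 48}, 4779
(1993), arXiv:gr-qc/9305012.

\bibitem{Smith} F. T. Smith, Phys. Rev. {\bf 118}, 349 (1960).

\bibitem{Jarz} C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).

\bibitem{MP} V. A. Marchenko and L. A. Pastur, Mat. Sb. {\bf 72}, 507 (1967);
J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. {\bf 54}, 175 (1995).
Equation~(\ref{theta}) is their equation for the limiting spectrum of a single
matrix $K$.

\bibitem{DHM} F.-M. Dittes, H. L. Harney and A. M\"uller, Phys. Rev. A {\bf 45},
701 (1992).

\bibitem{Cox} D. R. Cox, {\it Renewal Theory\/} (Methuen, London, 1962).

\end{thebibliography}
\end{document}
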